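\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\Q}{\mathcal{Q}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}

\begin{document}

\title[SI-martingales and square roots]{Spatially independent martingales, square roots, and H\"older continuity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Shmerkin and Suomala that the mass of the intersection of a spatially independent martingale with a deterministic measure $\eta_t$ is a H\"older function of $t$. The hypotheses and the range of exponents are the original ones. The idea is to follow the square root of the mass. Its increments satisfy a Gaussian tail bound that does not depend on the past, so uniform convergence follows from a union bound and a geometric series.
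\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation and overview}

A Poisson variable with large mean $m$ has fluctuations of size $\sqrt m$. Its square root has fluctuations of size about $1/2$, whatever the value of $m$. Statisticians have long used this to remove the dependence of a variance on an unknown mean \cite{Bartlett}. In this note we apply the same device to a problem about random fractals.

Spatially independent martingales, introduced by Shmerkin and Suomala in \cite{SS}, are sequences of random densities $\mu_n$ on $\R^d$. The basic example is dyadic fractal percolation, where $\mu_n=p^{-n}\mathbf 1_{A_n}$ and $A_n$ is the union of the cubes that survive $n$ steps. Given deterministic measures $\{\eta_t\}_{t\in\Gamma}$, such as length measures on lines, one considers the masses
\[
Y_n^t=\int\mu_n\,d\eta_t\,.
\]
The main theorem of \cite{SS}, stated below as Theorem \ref{thm:main}, gives conditions under which, almost surely, $Y_n^t$ converges uniformly in $t$ to a H\"older continuous function. The results of that memoir on projections, slices and convolutions are built on it.

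The main obstacle in the proof is that $Y_{n+1}^t-Y_n^t$ fluctuates on a scale proportional to $\sqrt{Y_n^t}$. To control the increments one needs a bound on the masses, and to bound the masses one needs to control the increments. The argument in \cite{SS} combines a union bound over nets in $\Gamma$ with three further steps:
\begin{enumerate}
\item the dyadic cubes are sorted into classes of comparable mass, Hoeffding's inequality is applied in each class with its own threshold, and the results are summed;
\item a recursive inequality for $\sup_tY_n^t$ shows that the masses stay bounded, and this is fed back into the estimate for the increments;
\item a second recursion, with separate estimates for near and far pairs of parameters, bounds the H\"older constants of the functions $t\mapsto Y_n^t$.
\end{enumerate}

We keep the nets and need none of these three steps. If the $\eta_t$ have Frostman exponent $s$ and $\mu_n=O(2^{\alpha n})$, one application of Markov's inequality to an exponential moment gives
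\begin{equation}\label{eq:intro}
\PP\left(\Big|\sqrt{Y_{n+1}^t}-\sqrt{Y_n^t}\Big|>r\right)\le 2\exp\left(-c\,r^2\,2^{(s-\alpha)n}\right)\quad\text{for all }r>0\,.
\end{equation}
Neither the threshold nor the right-hand side involves $Y_n^t$. The square roots therefore converge uniformly at an exponential rate, and the boundedness of the masses comes out as a consequence. The H\"older exponent is then read off from the rate.

\subsection{Earlier work}

Large deviation estimates were applied to projections of random Cantor sets by Falconer and Grimmett \cite{FG}. Peres and Rams \cite{PR} combined them with nets to prove H\"older continuity for the projections of the planar fractal percolation measure, and \cite{SS} develops their scheme, as we do. A weighted form of Hoeffding's inequality spares Peres and Rams step (1), but they have to follow large and small masses separately.

The closest predecessor of our proof is in the survey \cite[Section 3]{SSsurvey}, where Shmerkin and Suomala treat self-convolutions in a concrete model. Steps (1) and (2) are still present there. Step (3) is replaced, much as in \cite{PR}, by comparing the limit with a single well-chosen approximation, and we borrow this standard interpolation argument. The theorem has been extended to weakly dependent martingales \cite{SSpatterns} and, with the original proof, to metric spaces \cite{DS}. Falconer and Jin \cite{FJ} proved an analogue for Gaussian multiplicative chaos by a Kolmogorov-type argument, for finite-dimensional parameter spaces and small values of the chaos parameter.

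The inequality behind \eqref{eq:intro} is a form of Chernoff's bound, and we claim no novelty for it. For binomial variables, tail bounds for the square root are due to Okamoto \cite{Okamoto}. Treating dependent sums by splitting them into independent families goes back to Hoeffding \cite{Hoeffding}; see also Janson \cite{Janson}. What is new, to our knowledge, is to carry out the convergence argument for $\sqrt{Y_n^t}$ instead of $Y_n^t$. No result from the papers just cited is used below.

\section{Notation}

We write $\Q_n$ for the partition of $\R^d$ into the cubes $2^{-n}(j+[0,1)^d)$, $j\in\mathbb Z^d$. For a function $f\colon\Gamma\to\R$ we put $\|f\|=\sup_\Gamma|f|$. The letters $c,C,C_1,C_2$, and the constants implicit in $O(\cdot)$, are deterministic, positive, and independent of $n$ and of points of $\Gamma$. The letters $K,N,N_0$ denote finite random quantities.

\section{The setting}

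\subsection{The random measures}

We recall the definition from \cite{SS}. Let $(\BB_n)_{n\ge0}$ be a filtration, and let $\mu_n\colon\R^d\to[0,\infty)$ be random functions adapted to it. As usual, this means that $\mu_n(x)$ is jointly measurable for the product of the Borel $\sigma$-algebra and $\BB_n$.

\begin{defn}
The sequence $(\mu_n)$ is an \textbf{SI-martingale} if, for some constant $C$ and all $n\ge0$:
\begin{enumerate}
\item[(SI1)] $\mu_0$ is deterministic, bounded, and of bounded support;
\item[(SI2)] $\EE(\mu_{n+1}(x)\mid\BB_n)=\mu_n(x)$ for every $x$;
\item[(SI3)] $\mu_{n+1}\le C\mu_n$ everywhere;
\item[(SI4)] the restrictions of $\mu_{n+1}$ to the cubes of any $C2^{-n}$-separated subfamily of $\Q_{n+1}$ are conditionally independent given $\BB_n$.
\end{enumerate}
\end{defn}

\subsection{The masses and their square roots}

A family $\{\eta_t\}_{t\in\Gamma}$ of Borel measures on $\R^d$ has \textbf{Frostman exponent} $s$ if $\eta_t(B(x,r))=O(r^s)$, uniformly in $t\in\Gamma$, $x\in\R^d$ and $0<r<1$. For such a family we define
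\[
Y_n^t=\int\mu_n\,d\eta_t\,,\qquad Z_n^t=\sqrt{Y_n^t}\,,
\]
and we view $Y_n$ and $Z_n$ as random functions on $\Gamma$. By (SI3), every $\mu_n$ vanishes outside the bounded set $\supp\mu_0$, whose $\eta_t$-measure is $O(1)$. Hence
\begin{equation}\label{eq:trivial}
\|Y_n\|=O\big(\sup\nolimits_x\mu_n(x)\big)<\infty\,.
\end{equation}

The following lemma is the only estimate on the martingale that we need.

\begin{lemma}\label{lem:key}
Let $(\mu_n)$ be an SI-martingale such that a.s.\ $\mu_n\le C2^{\alpha n}$ everywhere, for all $n$, and let $\{\eta_t\}$ have Frostman exponent $s$. Then there is $c>0$ such that, for all $t\in\Gamma$, $n\ge0$ and $r>0$,
\[
\PP\left(|Z_{n+1}^t-Z_n^t|>r\right)\le 2\exp\left(-c\,r^2\,2^{(s-\alpha)n}\right).
\]
\end{lemma}

We deduce it from Chernoff's bound in square root form.

\begin{lemma}\label{lem:chernoff}
Let $S=S_1+\dots+S_k$, where each $S_j$ is a finite sum of independent random variables with values in $[0,b]$. (The $S_j$ may depend on each other.) Then, for all $r>0$,
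\[
\PP\left(\big|\sqrt S-\sqrt{\EE S}\,\big|>r\right)\le 2\exp\left(-\frac{r^2}{kb}\right).
\]
\end{lemma}

\begin{proof}
By scaling we may assume $kb=1$. We may also assume that $p=\sqrt{\EE S}$ is positive. Let $z>0$. Each summand $X$ satisfies $0\le kX\le1$, so convexity gives $\EE z^{kX}\le 1+(z-1)k\,\EE X\le e^{(z-1)k\,\EE X}$. By H\"older's inequality and independence,
\[
\EE z^S\le\prod_{j=1}^k\big(\EE z^{kS_j}\big)^{1/k}\le e^{(z-1)p^2}\,.
\]
Let $A$ be either the event $\{\sqrt S>q\}$ with $q=p+r$, or the event $\{\sqrt S<q\}$ with $q=p-r$. We may assume $q>0$, since otherwise $A$ is empty. Take $z=q/p$. In both cases $z^S\ge z^{q^2}$ on $A$. Markov's inequality and $\log z\ge1-1/z$ now give
\[
\PP(A)\le\exp\left((z-1)p^2-(1-1/z)q^2\right)=e^{-(p-q)^2}=e^{-r^2}\,.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:key}]
We have $Y_{n+1}^t=\sum_Q X_Q$, where $X_Q=\int_Q\mu_{n+1}\,d\eta_t$ and $Q$ runs over the finitely many cubes of $\Q_{n+1}$ that meet $\supp\mu_0$. Since $\eta_t(Q)=O(2^{-sn})$,
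\[
0\le X_Q\le b:=C_1 2^{-(s-\alpha)n}\,.
\]
Fix an integer $L>2C+1$, with $C$ as in (SI4), and colour the cube $2^{-n-1}(j+[0,1)^d)$ by the residue of $j$ modulo $L$. There are $k=L^d$ colours, and distinct cubes of the same colour are more than $C2^{-n}$ apart. So, given $\BB_n$, the $X_Q$ of each colour are independent. Also, $\EE(Y_{n+1}^t\mid\BB_n)=Y_n^t$ by (SI2) and Fubini's theorem. Applying Lemma \ref{lem:chernoff} to the conditional law of $(X_Q)_Q$ given $\BB_n$, and taking expectations, we get the claim with $c=1/(C_1L^d)$.
\end{proof}

\section{H\"older continuity of the limiting mass}

We can now prove the theorem of Shmerkin and Suomala.

\begin{thm}[{\cite[Theorem 4.1]{SS}}]\label{thm:main}
Consider an SI-martingale $(\mu_n)$, a metric space $(\Gamma,\dist)$, and measures $\{\eta_t\}_{t\in\Gamma}$ on $\R^d$. Let $\alpha,s,\theta,\gamma_0,C$ be positive constants with $s>\alpha$, and suppose that:
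\begin{enumerate}
\item[(H1)] for each $\xi>0$ and all $r>0$, $\exp(O_\xi(r^{-\xi}))$ balls of radius $r$ suffice to cover $\Gamma$;
\item[(H2)] $s$ is a Frostman exponent for $\{\eta_t\}$;
\item[(H3)] a.s., $\mu_n\le C2^{\alpha n}$ everywhere, for all $n$;
\item[(H4)] a.s., there is $N_0$ such that
\[
|Y_n^t-Y_n^u|\le C\,2^{\theta n}\dist(t,u)^{\gamma_0}\quad\text{for all }t,u\in\Gamma,\ n\ge N_0\,.
\]
\end{enumerate}
Then, almost surely, there is a function $t\mapsto Y^t$ such that $\sup_n2^{\lambda n}\|Y-Y_n\|<\infty$ for every $\lambda<(s-\alpha)/2$, and $Y$ is H\"older continuous with every exponent
\begin{equation}\label{eq:range}
0<\gamma<\frac{(s-\alpha)\gamma_0}{s-\alpha+2\theta}\,.
\end{equation}
\end{thm}

\begin{proof}
Fix $0<\lambda<(s-\alpha)/2$, and put $\delta=s-\alpha-2\lambda>0$ and $r_n=2^{-(\theta+2\lambda)n/\gamma_0}$.

\emph{Convergence.} By (H1), applied with any $\xi>0$ such that $\xi(\theta+2\lambda)<\gamma_0\delta$, there are $r_n$-dense sets $\Gamma_n\subset\Gamma$ with $\log\#\Gamma_n=o(2^{\delta n})$. Lemma \ref{lem:key} gives
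\begin{equation}\label{eq:union}
\PP\Big(\max_{v\in\Gamma_n}|Z_{n+1}^v-Z_n^v|>2^{-\lambda n}\Big)\le 2\,\#\Gamma_n\,e^{-c2^{\delta n}}=O\big(e^{-c2^{\delta n}/2}\big)\,.
\end{equation}
By the Borel--Cantelli lemma, a.s.\ there is $N\ge N_0$ such that none of these events occurs for $n\ge N$. Given $n\ge N$ and $t\in\Gamma$, choose $v\in\Gamma_n$ within distance $r_n$ of $t$. For $m\in\{n,n+1\}$, (H4) gives
\[
|Z_m^t-Z_m^v|\le|Y_m^t-Y_m^v|^{1/2}\le\big(C2^{\theta m}r_n^{\gamma_0}\big)^{1/2}=O(2^{-\lambda n})\,.
\]
Hence, by the triangle inequality,
\begin{equation}\label{eq:cauchy}
\|Z_{n+1}-Z_n\|=O(2^{-\lambda n})\quad\text{for all }n\ge N\,.
\end{equation}
As $\|Z_N\|<\infty$ by \eqref{eq:trivial}, the $Z_n$ converge uniformly to a bounded function $Z$, and $\|Z-Z_n\|=O(2^{-\lambda n})$ for $n\ge N$. Setting $Y=Z^2$, we obtain
\begin{equation}\label{eq:rate}
\|Y-Y_n\|\le\|Z+Z_n\|\,\|Z-Z_n\|\le K2^{-\lambda n}\quad\text{for all }n\ge N\,.
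\end{equation}

\emph{Continuity.} Let $t\ne u$, and define $\rho>0$ by $\rho^{\lambda+\theta}=\dist(t,u)^{\gamma_0}$. If $\rho\le2^{-N}$, choose $n\ge N$ with $2^{-n-1}<\rho\le2^{-n}$. By \eqref{eq:rate} and (H4),
\[
|Y^t-Y^u|\le 2K2^{-\lambda n}+C2^{\theta n}\rho^{\lambda+\theta}\le(2^{1+\lambda}K+C)\,\rho^\lambda\,.
\]
If $\rho>2^{-N}$, then $|Y^t-Y^u|\le\|Y\|\le2^{\lambda N}\|Y\|\,\rho^\lambda$. So $Y$ is H\"older continuous with exponent $\lambda\gamma_0/(\lambda+\theta)$ and, being bounded, with every smaller exponent. Letting $\lambda\uparrow(s-\alpha)/2$ along a sequence covers the whole range \eqref{eq:range}.
\end{proof}

The theorem is accompanied in \cite[Section 4]{SS} by a remark on larger parameter spaces, a tail estimate, and a variant for $s\le\alpha$. We finish by showing that the argument above yields these too.

\begin{rem}
We used (H1) for only one value of $\xi$. If it is known just for some $\xi<\gamma_0(s-\alpha)/\theta$, as in \cite[Remark 4.2]{SS}, then $\xi(\theta+2\lambda)<\gamma_0\delta$ for all small $\lambda>0$. For these $\lambda$ the proof is unchanged.
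\end{rem}

\begin{cor}[{cf.\ \cite[Corollary 4.3]{SS}}]
Under the hypotheses of Theorem \ref{thm:main}, let $0<\lambda<(s-\alpha)/2$ and $\delta=s-\alpha-2\lambda$. Let $H$ be the sum of $\|Y\|$ and the H\"older constant of $Y$ for the exponent $\lambda\gamma_0/(\lambda+\theta)$. Then there is $C_2$ such that, for all integers $m\ge0$,
\[
\PP\big(H>C_2 2^{(\alpha+\lambda)m}\big)\le\PP(N_0>m)+C_2\,e^{-c2^{\delta m}/2}\,.
\]
\end{cor}

\begin{proof}
Summing \eqref{eq:union} over $n\ge m$, we see that outside an event of at most the stated probability we can take $N=m$ in the proof above. Then $\sup_{n\ge m}\|Z_n\|=O(2^{\alpha m/2})$ by \eqref{eq:trivial}, (H3) and \eqref{eq:cauchy}. So $\|Y\|=O(2^{\alpha m})$, and we can take $K=O(2^{\alpha m/2})$. The two bounds on $|Y^t-Y^u|$ give $H=O(2^{(\alpha+\lambda)m})$.
\end{proof}

Lemma \ref{lem:key} does not require $s>\alpha$, so it also controls the growth of the masses in the opposite regime.

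\begin{thm}[{\cite[Theorem 4.4]{SS}}]
Let an SI-martingale $(\mu_n)$ and measures $\{\eta_t\}_{t\in\Gamma}$ satisfy \textup{(H2)} and \textup{(H3)}, and let $\theta>\alpha-s\ge0$. Suppose that for each $\xi>0$ there are sets $\Gamma_n\subset\Gamma$ with $\log\#\Gamma_n=O_\xi(2^{\xi n})$ such that, almost surely,
\[
\|Y_n\|\le\max_{v\in\Gamma_n}Y_n^v+o(2^{\theta n})\quad\text{as }n\to\infty\,.
\]
Then $\sup_n2^{-\theta n}\|Y_n\|<\infty$ almost surely.
\end{thm}

\begin{proof}
Take $0<\xi<\theta+s-\alpha$, and apply Lemma \ref{lem:key} with $r=2^{\theta n/2}$ at each point of $\Gamma_{n+1}$. By a union bound and the Borel--Cantelli lemma, a.s.\ for all large $n$,
\[
\|Z_{n+1}\|\le\max_{v\in\Gamma_{n+1}}Z_{n+1}^v+2^{\theta n/2}\le\|Z_n\|+2\cdot2^{\theta n/2}\,.
\]
Summing over $n$ shows that $2^{-\theta n/2}\|Z_n\|$ is bounded.
\end{proof}

\end{document}
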